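\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\gr}{gr}

\title{Annular Rasmussen invariants, basepoints, and cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grigsby, Licata and Wehrli on the invariance, symmetry, slopes and cobordism bounds of the annular Rasmussen invariants $d_t$. The second filtration on the Lee complex of an annular link is the image of the quantum filtration under an involution, and we observe that this involution is a product of basepoint maps. A local map supported away from the axis commutes with this product, so its quantum filtered degree is also a filtered degree for every annular filtration. No case analysis of trivial and nontrivial circles is needed, and no formula for a Reidemeister map is used.
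\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{K}, Khovanov categorified the Jones polynomial by a chain complex with a quantum grading $j$. Lee \cite{Lee} perturbed its differential, turning $j$ into a filtration, and found a basis of the new homology consisting of one class $[\fs_o]$ for each orientation $o$ of the link. The filtration level of this class gives Rasmussen's invariant $s$ \cite{Ras}, which Beliakova and Wehrli extended from knots to oriented links \cite{BW}.

For a link in a thickened annulus $A\times I$, viewed as the exterior of an unknot $U\subset S^3$, the work of Asaeda--Przytycki--Sikora \cite{APS} and Roberts \cite{Rob} supplies a further grading $k$. Grigsby, Licata and Wehrli \cite{GLW} showed that $j_t=j-tk$ filters the Lee complex for $0\le t\le2$. In analogy with the Upsilon invariant \cite{OSS,Liv}, they defined $d_t(L,o)$ as the $j_t$--level of $[\fs_o]$.

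The aim of this note is to simplify the proof of their main result, \cite[Thm.~1]{GLW}. We summarize it here and state all six parts in Section~\ref{sec:main}.

\begin{theoremA}[summary]
The function $t\mapsto d_t(L,o)$ is an invariant of the oriented annular link $(L,o)$. It is piecewise linear, symmetric about $t=1$, and equal to $s(L,o)-1$ at both ends of $[0,2]$. If $F$ is an oriented cobordism from $(L,o)$ to $(L',o')$ that meets $U\times I$ transversely in $n$ points, and every component of $F$ meets $L$, then
\[d_t(L,o)-d_t(L',o')\le-\chi(F)+nt.\]
\end{theoremA}

The proof in \cite{GLW} follows the grading $k$ through each map of the theory. The differential is split into four homogeneous parts by going through the merges and splits of trivial and nontrivial circles (\cite[Lem.~3]{GLW}, \cite[Lem.~1]{Rob}). The explicit Reidemeister maps and their homotopies are then inspected, and their effect on $[\fs_o]$ is taken from the calculations of \cite[Sec.~6]{Ras}. The symmetry comes from the involution $\Theta$ that switches the labels of all nontrivial circles, and another check of merges and splits shows that $\Theta$ is a chain map \cite[Lems.~2, 3]{SW}. Among later papers, Martin \cite{Mar} takes the theorem as input, and Truong and Zhang \cite{TZ} prove an analogue for the Sarkar--Seed--Szab\'o complex, again by listing configurations.

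We replace all of these checks by one formula. Lee's Frobenius algebra is $\C[x]/(x^2-1)$, so multiplication by $x$ at a point $p$ of the diagram is an involution $x_p$ that switches the label of the circle through $p$. Hence, for \emph{any} generic arc $\gamma$ across the annulus,
\[\Theta=\prod_{p\in D\cap\gamma}x_p .\]
Given a move supported in a disk in the annulus, choose $\gamma$ to miss the disk. The map of the move then commutes with $\Theta$. Since $j_t$ is a convex combination of $j$ and $j\circ\Theta$, the usual estimate for $j$ holds for every $j_t$.

The involution $\Theta$ and its effect on the gradings are known (see \cite[Lem.~2]{SW} and the reference there), and the proof in \cite{GLW} uses them for the symmetry. The maps $x_p$ go back to Khovanov \cite{KPat}, and marked points are related to the annular $\mathfrak{sl}_2$ action in \cite{SW}. The contribution of this note is the product formula together with its use to deduce the annular filtration estimates from the ordinary ones. The passage from filtered maps to cobordism bounds is Rasmussen's, and the max--min argument for piecewise linearity is that of \cite{Liv,GLW}.

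Beyond the construction of the Lee complex and the existence of movies, we quote two results: Lee's basis theorem and Bar-Natan's local form of Reidemeister invariance. Both are also used in \cite{GLW}, and neither involves the annulus.

\section{Algebraic Preliminaries}\label{sec:alg}

Our complexes are finite-dimensional over $\C$ and have a preferred basis, whose elements we call \emph{generators}.

\begin{definition}
Let $h$ be a real function on generators. For a chain $z\ne0$, let $\gr_h(z)$ be the least value of $h$ on a generator occurring in $z$. For a homology class $\eta\neq0$, put $\gr_h(\eta)=\max\{\gr_h(z):[z]=\eta\}$. A linear map $f$ has \emph{filtered $h$--degree $m$} if $h(g')\ge h(g)+m$ whenever $g$ and $g'$ are generators and $g'$ occurs in $f(g)$.
\end{definition}

Filtered degrees add under composition. If a chain map of filtered $h$--degree $m$ sends $\eta$ to a nonzero multiple of $\eta'\neq 0$, then applying it to a best representative of $\eta$ gives
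\begin{equation}\label{eq:mono}
\gr_h(\eta')\ge\gr_h(\eta)+m.
\end{equation}

\begin{lemma}\label{lem:convex}
Let each of $\cC$ and $\cC'$ carry a real function $j$ on its generators and a linear involution $\Theta$ permuting them. For $t\in[0,2]$ set
\begin{equation}\label{eq:convex}
j_t(g)=\left(1-\tfrac t2\right)j(g)+\tfrac t2\,j(\Theta g).
\end{equation}
If $f\colon\cC\to\cC'$ has filtered $j$--degree $m$ and $f\Theta=\Theta f$, then $f$ has filtered $j_t$--degree $m$.
\end{lemma}

\begin{proof}
If $g'$ occurs in $f(g)$, then $\Theta g'$ occurs in $\Theta f(g)=f(\Theta g)$. So $j(g')\ge j(g)+m$ and $j(\Theta g')\ge j(\Theta g)+m$. Add these inequalities with weights $1-\frac t2$ and $\frac t2$.
\end{proof}

\section{Topological Preliminaries}\label{sec:top}

Take $U$ to be the $z$--axis together with $\infty$, and project along the $z$--axis. An annular link then has a diagram $D$ in $S^2-\{\XX,\OO\}$, where $\XX$ is the origin of the plane and $\OO=\infty$. A circle is \emph{nontrivial} if it separates $\XX$ from $\OO$, and \emph{trivial} otherwise. A \emph{seam} is an arc from $\XX$ to $\OO$ that is transverse to $D$ and avoids its crossings. The \emph{wrapping number} $\omega$ of the link is the least number of points in which it can meet a meridional disk. Equivalently, it is the least value of $|D\cap\gamma|$ over all of its diagrams $D$ and all seams $\gamma$.

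Let $F\subset S^3\times I$ be a cobordism between annular links that meets $U\times I$ transversely in $n$ points. After a small perturbation, which does not change $n$, the surface misses $\{\infty\}\times I$ and is described by a movie in the plane \cite[Sec.~4.1]{Ras}. The points of $F\cap(U\times I)$ are seen when the diagram runs over $\XX$. In general position the movie is therefore made of the following \emph{steps}:
\begin{itemize}
\item \emph{annular moves}: planar isotopies avoiding $\XX$, and Reidemeister moves, births, deaths and saddles supported in a disk $B\subset S^2-\{\XX,\OO\}$;
\item exactly $n$ \emph{passages}: planar isotopies that carry one strand once across $\XX$.
\end{itemize}
In \cite{GLW}, a birth or death of a nontrivial circle is called a \emph{non-annular} critical point, and all other critical points are called \emph{annular}. A non-annular birth or death is a cup or cap meeting $U\times I$ once. In general position it becomes an annular birth or death together with one passage.

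\subsection{The Lee complex and basepoint maps}

In this subsection $\XX$ plays no role. Lee's TQFT is given by the algebra $V=\C[x]/(x^2-1)$ with counit $\epsilon(1)=0$, $\epsilon(x)=1$. The elements $1$ and $x$ are written $v_+$ and $v_-$ in \cite{GLW}. For $\ba=x+1$ and $\bb=x-1$ we have
\begin{equation}\label{eq:ab}
\begin{gathered}
\ba^2=2\ba,\qquad \bb^2=-2\bb,\qquad \ba\bb=0,\qquad 1=\tfrac12(\ba-\bb),\\
\Delta\ba=\ba\otimes\ba,\qquad\Delta\bb=\bb\otimes\bb,\qquad\epsilon(\ba)=\epsilon(\bb)=1.
\end{gathered}
\end{equation}

Applying the TQFT to the cube of resolutions of an oriented diagram $D$ gives the Lee complex $(\cC(D),\partial)$. A generator $g$ is a resolution with each circle labeled $1$ or $x$. Its quantum grading is
\[j(g)=\#\{\text{labels }1\}-\#\{\text{labels }x\}+r+c_+-2c_-,\]
where $r$ counts the $1$--smoothings and $c_\pm$ count the positive and negative crossings. Each term of $\partial$ raises $j$ by $0$ or $4$.

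Color the regions of $D$ in checkerboard fashion, with the unbounded one white. For any orientation $u$ of $D$, the cycle $\fs_u$ is the $u$--oriented resolution in which a circle is labeled $\ba$ if it has white on its left, and $\bb$ otherwise. The two results we quote are as follows.

\begin{itemize}
\item[(L)] (Lee \cite[Sec.~4]{Lee}; see also \cite[Sec.~2.4]{Ras}.) The classes $[\fs_u]$, as $u$ runs over the orientations of $D$, form a basis of $H_*(\cC(D))$.
\item[(B)] (Bar-Natan \cite[Thms.~1--3]{BN}, followed by Lee's TQFT.) If $D$ and $D'$ differ by a Reidemeister move in a disk $B$, there is a homotopy equivalence $\phi\colon\cC(D)\to\cC(D')$ such that $\phi$, its homotopy inverse and the homotopies have filtered $j$--degree $0$ and are local to $B$.
\end{itemize}
Here a map is \emph{local to $B$} if its components between resolutions are linear combinations of TQFT maps of cobordisms that are products outside $B$.

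A birth, death or oriented saddle in $B$ gives a chain map $\phi$ by applying the TQFT in every resolution. This map is local to $B$ and has filtered $j$--degree $1$, $1$ or $-1$ respectively, which is the Euler characteristic of the step. For a planar isotopy, $\phi$ is the evident identification of generators. Given a movie of an oriented cobordism $F$, we grade each complex using the orientation inherited from $F$, and write $\phi_F$ for the composite of the maps $\phi$.

For a point $p\in D$ away from the crossings, let $x_p\colon\cC(D)\to\cC(D)$ multiply the label of the circle through $p$ by $x$. The product and coproduct of $V$ are $V$--linear in each tensor factor, so the TQFT map of any cobordism containing $\{p\}\times I$ commutes with $x_p$. Thus
\begin{equation}\label{eq:local}
\partial x_p=x_p\partial,\qquad\text{and}\qquad fx_p=x_pf\quad\text{if $f$ is local to $B$ and $p\notin B$.}
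\end{equation}
Since $x\ba=\ba$ and $x\bb=-\bb$, we also have
\begin{equation}\label{eq:eigen}
x_p\fs_u=\pm\fs_u,\quad\text{with sign $+$ exactly when $u$ has white on its left at $p$.}
\end{equation}

The next lemma is Rasmussen's \cite[Prop.~4.1]{Ras}. We repeat his argument to show that it applies to any maps as in (B). For Reidemeister moves we use eigenspaces, in the spirit of \cite{Gor,BNM}, in place of his calculations.

\begin{lemma}\label{lem:canonical}
Let $F$ be an oriented cobordism from $(L,o)$ to $(L',o')$, every component of which meets $L$. Then $\phi_F[\fs_o]$ is a nonzero multiple of $[\fs_{o'}]$.
\end{lemma}

\begin{proof}
Consider one step from $D$ to $D'$, with surface $E$, and any orientation $u$ of $D$. We claim that $\phi[\fs_u]=\sum_w\lambda_w[\fs_{w|D'}]$ with all $\lambda_w\ne0$, where $w$ runs over the orientations of $E$ extending $u$. This is clear for a planar isotopy. The other steps take place in a disk $B$ and do not change the coloring outside it.

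For a Reidemeister move, every component of the link has points outside $B$. By (L) and \eqref{eq:eigen}, the joint eigenspaces in homology of the maps $x_p$, $p\notin B$, are the lines $\C[\fs_u]$, and the eigenvalues record the direction of $u$ outside $B$. The same holds for $D'$. By (B) and \eqref{eq:local}, $\phi$ maps each of these lines isomorphically to the line with the same eigenvalues, as claimed.

For a birth or death, the claim is the formula $1=\frac12(\ba-\bb)$ or $\epsilon(\ba)=\epsilon(\bb)=1$. The two arcs of a saddle border a common region. If $u$ extends over the saddle, they are antiparallel and carry the same label, and \eqref{eq:ab} gives the claim. Otherwise they carry different labels, so they lie on different circles, and $\phi(\fs_u)=0$ because $\ba\bb=0$.

Composing the steps expresses $\phi_F[\fs_o]$ as a sum, with nonzero coefficients, over the orientations of $F$ extending $o$. By hypothesis there is only one.
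\end{proof}

\subsection{The annular filtrations}

For a generator $g$, let $k(g)$ be the number of nontrivial circles labeled $1$ minus the number labeled $x$.

\begin{definition}[\cite{GLW}]
For $t\in[0,2]$, put $j_t=j-tk$ and $d_t(D,o)=\gr_{j_t}[\fs_o]$. We write $d_t(L,o)$ for this number when $D$ is a diagram of $L$.
\end{definition}

Let $\Theta$ be the involution of $\cC(D)$ that exchanges the labels $1$ and $x$ on every nontrivial circle. Then $j(\Theta g)=j(g)-2k(g)$. Hence $j_t$ is given by formula \eqref{eq:convex}, and Lemma~\ref{lem:convex} applies to it.

\begin{lemma}\label{lem:product}
For every seam $\gamma$, we have $\Theta=\prod_{p\in D\cap\gamma}x_p$.
\end{lemma}

\begin{proof}
The product multiplies the label of a circle $Z$ by $x^{|Z\cap\gamma|}$. As $x^2=1$, this factor is $1$ if $Z$ is trivial and $x$ if $Z$ is nontrivial. Multiplication by $x$ exchanges $1$ and $x$.
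\end{proof}

\begin{corollary}\label{cor:theta}
The involution $\Theta$ is a chain map, and $\Theta\fs_o=\pm\fs_o$. It commutes with every map local to a disk $B\subset S^2-\{\XX,\OO\}$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:product} with \eqref{eq:local} and \eqref{eq:eigen}. For the last statement use a seam disjoint from $B$, which exists because $S^2-B$ is connected.
\end{proof}

In particular, $\partial$ has filtered $j_t$--degree $0$ by Lemma~\ref{lem:convex}, so each $j_t$ does filter $\cC(D)$.

\section{Proof of Main Theorem}\label{sec:main}

Here is the full statement.

\begin{theorem}[Grigsby--Licata--Wehrli]\label{thm:main}
Let $(L,o)$ be an oriented annular link of wrapping number $\omega$. The following hold for $t\in[0,2]$.
\begin{enumerate}
\item The number $d_t(L,o)$ depends only on the oriented isotopy class of $L$ in $A\times I$.
\item $d_t(L,o)=d_{2-t}(L,o)$.
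\item $d_0(L,o)=d_2(L,o)=s(L,o)-1$.
\item The function $t\mapsto d_t(L,o)$ is continuous and piecewise linear. Its right-hand slope at each point of $[0,2)$ lies in $\{-\omega,-\omega+2,\dots,\omega\}$.
\item Let $F$ be an oriented cobordism between non-empty oriented annular links $(L,o)$ and $(L',o')$ that meets $U\times I$ transversely in $n$ points. If every component of $F$ meets $L$, then
\[d_t(L,o)-d_t(L',o')\le-\chi(F)+nt.\]
In particular, suppose that $F$ has $a_0$ annular births and deaths, $a_1$ saddles, and $b_0$ non-annular births and deaths, and is otherwise disjoint from $U\times I$. Then
\[d_t(L,o)-d_t(L',o')\le(a_1-a_0)-b_0(1-t).\]
\item If every component of $F$ also meets $L'$, the bounds in (5) hold for $|d_t(L,o)-d_t(L',o')|$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:proviso}
The condition ``otherwise disjoint from $U\times I$'' is tacit in \cite[Thm.~1]{GLW}. The proof there allows only annular isotopies between critical points (see \cite[Prop.~2]{GLW}), and Section~\ref{sec:example} shows that the second inequality of (5) is false without the condition. The first inequality covers all cobordisms transverse to $U\times I$.
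\end{remark}

We first record the filtered degree of each step of a movie.

\begin{proposition}\label{prop:degree}
Let $t\in[0,2]$. The map of an annular move with surface $E$ has filtered $j_t$--degree $\chi(E)$. The map of a passage has filtered $j_t$--degree $-t$.
\end{proposition}

\begin{proof}
A planar isotopy avoiding $\XX$ preserves $j$ and $k$. The map of any other annular move has filtered $j$--degree $\chi(E)$ and commutes with $\Theta$ by Corollary~\ref{cor:theta}, so Lemma~\ref{lem:convex} applies. In a passage, exactly one circle of each resolution crosses $\XX$. So on each generator $j$ is unchanged and $k$ changes by $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a movie from $(D,o)$ to $(D',o')$ with $n$ passages, and suppose that every component of its oriented surface $F$ meets the initial link. By Proposition~\ref{prop:degree}, $\phi_F$ has filtered $j_t$--degree $\chi(F)-nt$. Lemma~\ref{lem:canonical} and \eqref{eq:mono} give
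\begin{equation}\label{eq:main}
d_t(D,o)-d_t(D',o')\le-\chi(F)+nt.
\end{equation}

\begin{enumerate}
\item Two diagrams of the same oriented annular link are joined by planar isotopies and Reidemeister moves in $S^2-\{\XX,\OO\}$. This movie and its reverse have $\chi=n=0$, so \eqref{eq:main} gives equality.

\item By \eqref{eq:convex}, $j_t(\Theta g)=j_{2-t}(g)$ for every generator $g$. By Corollary~\ref{cor:theta}, one of $\pm\Theta$ permutes the cycles representing $[\fs_o]$. Hence $\gr_{j_t}[\fs_o]=\gr_{j_{2-t}}[\fs_o]$.

\item The Rasmussen invariant is $s(L,o)=\gr_j[\fs_o]+1$, as in \cite[Sec.~3.1]{GLW} (see also Remark~\ref{rmk:s}). Since $j_0=j$, we have $d_0=s-1$, and $d_2=d_0$ by (2).

\item By (1) we may use a diagram that meets some seam in $\omega$ points. A circle meets the seam an odd number of times exactly when it is nontrivial. So the number of nontrivial circles in any resolution is at most $\omega$ and has the parity of $\omega$, and $k$ takes values in $\{-\omega,-\omega+2,\dots,\omega\}$. By definition,
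\[d_t(L,o)=\max_S\,\min_{g\in S}\,\bigl(j(g)-tk(g)\bigr),\]
where $S$ runs over the finitely many sets of generators that are supports of cycles representing $[\fs_o]$. This function of $t$ is continuous and piecewise linear, and each of its slopes is $-k(g)$ for some $g$.

\item The first inequality is \eqref{eq:main}. For the second, substitute $\chi(F)=a_0-a_1+b_0$ and $n=b_0$.

\item Apply (5) also to the reversed movie, which has the same $\chi$ and $n$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}\label{rmk:s}
For non-empty $L$, one may instead define $s(L,o)$ as the mean of the two numbers $\gr_j[z_\pm]$, where $z_\pm=\fs_o\pm\fs_{\bar o}$ and $\bar o$ is the reversed orientation. The definitions are known to agree \cite{Ras,BW}, for the following reason. The complex splits according to $j$ modulo $4$. The generators in $z_+$ have an even number of labels $1$ and those in $z_-$ an odd number, so $z_+$ and $z_-$ lie in different summands. Hence the two numbers differ by $2$ modulo $4$, and $\gr_j[\fs_o]$ is the smaller one. The chain map $x_p$ has filtered $j$--degree $-2$ and exchanges $z_+$ and $z_-$ up to sign, so the difference is exactly $2$.
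\end{remark}

In \cite{GLW}, part (1) is derived from a statement about the whole complex. We did not need that statement, but it follows in the same way.

\begin{corollary}[\cite{GLW}]
The homotopy type of $\cC(D)$, as a complex with the $(\Z\oplus\Z)$--filtration given by $(j,\,j-2k)$, is an invariant of the oriented annular link.
\end{corollary}

\begin{proof}
For an annular Reidemeister move, all maps and homotopies in (B) commute with $\Theta$ by Corollary~\ref{cor:theta}. By Lemma~\ref{lem:convex}, they have filtered degree $0$ for both $j_0=j$ and $j_2=j-2k$.
\end{proof}

\section{An Example}\label{sec:example}

Let $L$ be a nontrivial circle and $L'$ a trivial circle, both without crossings. In each case the differential vanishes and the canonical cycle is $x\pm1$. The generators $1$ and $x$ have $j_t=\pm(1-t)$ for $L$ and $j_t=\pm1$ for $L'$. So, for either orientation,
\[d_t(L)=-|1-t|,\qquad d_t(L')=-1.\]
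A single passage gives a cobordism from $L$ to $L'$ with no critical points and $n=1$. For $t\in[0,1]$ we have $d_t(L)-d_t(L')=t$, so the first inequality of Theorem~\ref{thm:main}(5) is an equality. Since $a_0=a_1=b_0=0$, this also shows that the condition in Remark~\ref{rmk:proviso} cannot be dropped from the second.

\end{document}
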